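\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\dis}{\mathfrak{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The reflection measure of a nonlinear stochastic diffusion-convection equation is a local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
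\maketitle

\begin{abstract}
We identify the measure $\eta$ that keeps the solution $u$ of a nonlinear stochastic diffusion-convection equation non-negative. The operator is of Leray-Lions type with measurable coefficients, the space dimension is arbitrary, and the colored noise $\sigma\,dW$ may be additive or multiplicative. If the data are continuous on the obstacle and $\sigma$ does not vanish there, we prove that
$\eta=\lim_{\eps\to0}(2\eps)^{-1}|\sigma|^2\one_{\{u\le\eps\}}\,dt\,dx$.
Thus $\eta$ is the local time of $u$ at zero, and it is singular. For H\"older continuous data the formula holds at almost every point in space, and the local time there has Hausdorff dimension $1/2$. For noise that may degenerate we obtain a Lewy-Stampacchia inequality with a local time term. An explicit example shows that continuity on the obstacle cannot be dropped.
\end{abstract}

\section{Introduction}
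\subsection{Motivation and state of the art}
On a bounded open set $D\subset\R^d$ we consider the problem
\[
\begin{cases}
du-\diver a(\cdot,u,\nabla u)\,dt+f(\cdot,u)\,dt=\sigma(\cdot,u)\,dW+d\eta,\\
u\ge0,\quad \eta\ge 0,\quad \int u\,d\eta=0 .
\end{cases}\tag{P}
\]
For a real diffusion reflected at zero, $dX=b\,dt+\sigma\,d\beta+d\ell$ with $\sigma\neq0$, the reflection term is explicit. Tanaka's formula gives
\begin{equation}\label{levy}
\ell_t=\lim_{\eps\to0}\frac1{2\eps}\int_0^t\sigma^2\one_{\{X\le\eps\}}\,d\tau ,
\end{equation}
see \cite[Ch.~VI]{RY}. In contrast, the measure $\eta$ in (P) is obtained by compactness, and one would like to know what it is.

The study of such problems goes back to Haussmann and Pardoux \cite{HP} and Nualart and Pardoux \cite{NP}, in one space dimension. For the heat equation on an interval with space-time white noise, Zambotti \cite{Z} showed that $\eta$ is absolutely continuous in the space variable and is a renormalized local time, with $\eps^{-3}$ in place of $\eps^{-1}$. His proof relies on the explicit invariant measure and its Dirichlet form. Denis, Matoussi and Zhang \cite{DMZ} solved the obstacle problem in any dimension for colored noise and a linear leading operator. They describe the measure informally as a local time and handle it by potential theory.

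For nonlinear operators, Tahraoui and Vallet \cite{TV} and Sapountzoglou, Tahraoui, Vallet and Zimmermann \cite{STVZ1} bounded $\eta$ in terms of the data by Lewy-Stampacchia inequalities. These require the obstacle to carry the same noise as the equation, which for (P) means $\sigma(\cdot,0)=0$. It is pointed out in \cite{STVZ1} that they have no bearing on additive noise. That case was taken up by the same four authors in \cite{STVZ2}, which is our starting point. They construct a solution in which $\eta$ is a Radon measure that does not charge sets of zero parabolic capacity. To our knowledge, no description of $\eta$ was available in this setting.

We prove that \eqref{levy} holds for (P), with the same constant, whatever the operator. If $\diver a(\cdot,u,\nabla u)$ were an integrable function, then $u(\cdot,x)$ would be a semimartingale and Tanaka's formula would apply. With measurable coefficients, or with noise that is only continuous in space, no such regularity is available. It\^o's formula gives instead
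\begin{equation}\label{heur}
\frac1{2\eps}|\sigma|^2\one_{\{u\le\eps\}}=\eta+\frac1\eps\one_{\{u\le\eps\}}\,a(\cdot,u,\nabla u)\cdot\nabla u+o(1).
\end{equation}
The last explicit term is the mass that diffusion carries into the contact set. Neither it nor the left-hand side is bounded a priori, and all three terms have the same order under the scaling $(t,x,u)\mapsto(\eps^2t,\eps x,\eps u)$. The issue is to show that this flux vanishes. It need not vanish for discontinuous data (Proposition \ref{prop:ex}).

The proof compares $u$ with a reflected process $w$ that does not depend on $x$. At the zeros of $w$, a pigeonhole argument gives a wide range of levels that $u$ rarely takes. Sobolev's inequality turns this gap into flatness: where $u$ is small, so is its mean over a much larger ball. On such a ball the lateral flux is negligible, so $\eta$ alone must compensate the noise. We use neither continuity of $u$, nor a Harnack inequality, nor the Markov property.

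The estimates on dyadic levels are in the spirit of Boccardo and Gallou\"et \cite{BG}. A deterministic relative of the flatness step is the fact that free boundaries are negligible for measurable coefficients, see Blank and Hao \cite{BH}. Expressing minimality through It\^o's formula follows \cite{DMZ} and the entropy formulation of Du and Liu \cite{DL}.

\subsection{Notations and assumptions}
Let $d\ge1$, $T>0$ and $\frac{2d}{d+1}<p<\infty$, the range of exponents in \cite{STVZ2}, and put $p'=p/(p-1)$. Let $(\Omega,\cF,\Prob,(\cF_t))$ satisfy the usual conditions, and let $W=(\beta^k)_k$ be a sequence of independent $(\cF_t)$-Brownian motions. For $\Phi$ with values in $\ell^2$ we write $\Phi\,dW=\sum_k\Phi_k\,d\beta^k$, and $|\Phi|$ is the norm in $\ell^2$.

The coefficients $a(t,x,\lambda,\xi)\in\R^d$, $f(t,x,\lambda)\in\R$ and $\sigma(t,x,\lambda)\in\ell^2$ are defined for $\lambda\ge0$ and $\xi\in\R^d$. They may be random, and are jointly measurable and progressive in $(\omega,t)$. We fix constants $c_0,C_0>0$ and a non-decreasing function $\varpi$ with $\varpi(0+)=0$.
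\begin{itemize}
\item[$(A1)$] Sign condition: $(a(t,x,\lambda,\xi)-a(t,x,\lambda,0))\cdot\xi\ge0$.
\item[$(A2)$] Coercivity and growth:
\[a\cdot\xi\ge c_0|\xi|^p-C_0,\qquad |a|\le C_0(1+\lambda^{p-1}+|\xi|^{p-1}),\qquad |f|+|\sigma|\le C_0(1+\lambda).\]
\item[$(A3)$] Continuity on the obstacle: for $x,y\in D$ and $\lambda\le1$,
\[|a(t,x,\lambda,0)-a(t,y,0,0)|+|\sigma(t,x,\lambda)-\sigma(t,y,0)|\le\varpi(|x-y|+\lambda).\]
\item[$(A4)$] Non-degeneracy: $|\sigma(t,x,0)|\ge c_0$.
\end{itemize}

\begin{remark}\label{rem:model}
Assumption $(A3)$ involves $a$ only at $\xi=0$. For $p\ge2$, an admissible flux is $a=A|\xi|^{p-2}\xi+\mathbf b(\lambda)$, where $A(\omega,t,x)$ is any progressively measurable, bounded, uniformly elliptic matrix and $\mathbf b$ is Lipschitz with $\mathbf b(0)=0$. One Brownian motion is enough for $(A4)$. No boundary condition will be imposed, so $D$ may be any part of the original domain on which the assumptions hold.
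\end{remark}

Given $u$, we abbreviate $F=a(\cdot,u,\nabla u)$, $\Phi=\sigma(\cdot,u)$, $f=f(\cdot,u)$ and
\[\en=1+u^p+|\nabla u|^p,\qquad \dis=(a(\cdot,u,\nabla u)-a(\cdot,u,0))\cdot\nabla u\ge0.\]
A \emph{test function} is a Lipschitz function with compact support in $D$. We mollify with $j_\rho=\rho^{-d}j(\cdot/\rho)$, where $j$ is the probability density proportional to $((1-|x|)^+)^p$. In Sections \ref{s3}--\ref{s5}, the constants $c,C>0$ depend only on $d,p,T,c_0,C_0$. Further dependence is shown by a subscript.

\subsection{Outline}
Section \ref{s2} contains the notion of solution and the results. In Section \ref{s3} we localize the problem and introduce $w$. The main estimate is proved in Section \ref{s4}, and the local time formula is deduced in Section \ref{s5}. Section \ref{s6} describes $\eta$ at a fixed point in space. Section \ref{s7} treats degenerate noise and the counterexample. The Appendix shows that the solutions of \cite{STVZ2} are solutions in our sense.

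\section{Main results}\label{s2}
\subsection{Notion of solution}
For a measure $\eta$ on $(0,T]\times D$ we write $\eta_t(\varphi)=\int_{(0,t]\times D}\varphi(x)\,d\eta$.

\begin{definition}\label{def}
A pair $(u,\eta)$ is a solution to (P) if the following holds.
\begin{itemize}
\item[$i.)$] $u\ge0$ is adapted and right-continuous in $L^2(D)$, and
\[\E\sup_{t}\|u(t)\|_{L^2(D)}^2+\E\int_0^T\|u\|^p_{W^{1,p}(D)}\,dt<\infty.\]
\item[$ii.)$] $\eta$ is a non-negative random Radon measure on $(0,T]\times D$, and $\eta_t(\varphi)$ is continuous, adapted and integrable for all $\varphi\in\mathcal C_c(D)$.
\item[$iii.)$] For every test function $\varphi$ and every $S\in\mathcal C^2([0,\infty))$ such that $S''$ has compact support, a.s.\ for all $t$,
\begin{equation}\label{ito}
\begin{aligned}
\Big[\int_DS(u)\varphi\Big]_0^t={}&S'(0)\,\eta_t(\varphi)+\int_0^t\Big(\int_DS'(u)\varphi\,\Phi\Big)dW-\int_0^t\!\!\int_DS'(u)(F\cdot\nabla\varphi+f\varphi)\\
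&+\int_0^t\!\!\int_DS''(u)\big(\tfrac12|\Phi|^2-F\cdot\nabla u\big)\varphi .
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

For $S=\operatorname{id}$, \eqref{ito} is the weak form of the equation. In general it is It\^o's formula with $S'(u)\,d\eta=S'(0)\,d\eta$. This expresses $\int u\,d\eta=0$ without choosing a representative of $u$.

\begin{proposition}\label{prop:pen}
The solutions constructed by penalization in \cite{STVZ2} are solutions in the sense of Definition \ref{def}.
\end{proposition}

In the setting of \cite{STVZ2}, suppose that $\Phi$ is bounded in the Hilbert-Schmidt norm used there. Then $(A1)$--$(A4)$ hold on each subdomain where $|\Phi|$ is bounded below, $a(\cdot,0,0)$ is uniformly continuous, and the functions of $x$ in the structure conditions of \cite{STVZ2} are bounded. Our results apply to every solution and do not need uniqueness.

\subsection{Main theorems}
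Set
\[L^\eps(t,x)=\frac1{2\eps}\int_0^t|\Phi(\tau,x)|^2\one_{\{u(\tau,x)\le\eps\}}\,d\tau,\qquad L^\eps_t(\varphi)=\int_DL^\eps(t,x)\varphi(x)\,dx .\]

\begin{theorem}[Local time formula]\label{thm1}
Assume $(A1)$--$(A4)$. Let $(u,\eta)$ be a solution and $U\Subset D$.
\begin{itemize}
\item[$i.)$] For every $\varphi\in\mathcal C_c(D)$,
\[\lim_{\eps\to0}\E\sup_{t\le T}\big|L^\eps_t(\varphi)-\eta_t(\varphi)\big|=0 .\]
\item[$ii.)$] We have
\begin{equation}\label{bounds}
\sup_{\eps>0}\frac1\eps\,\E\int_0^T\!\!\int_U\en\,\one_{\{u\le\eps\}}<\infty,\qquad
\lim_{\eps\to0}\frac1\eps\,\E\int_0^T\!\!\int_U\dis\,\one_{\{u\le\eps\}}=0 .
\end{equation}
\item[$iii.)$] Almost surely, $\eta$ is singular with respect to $dt\,dx$.
\end{itemize}
\end{theorem}

\begin{theorem}[Local time at a point]\label{thm2}
Assume in addition that $\varpi(\rho)=C_0\rho^\alpha$ with $\alpha\in(0,1]$, and that $\sigma(t,x,0)=\sigma(x)$ does not depend on $(\omega,t)$.
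\begin{itemize}
\item[$i.)$] Almost surely, $\eta(dt,dx)=L(dt,x)\,dx$ for a family of finite measures $L(\cdot,x)$ on $(0,T]$.
\item[$ii.)$] For a.e.\ $(\omega,x)$, the measure $L(\cdot,x)$ is carried by a set of Hausdorff dimension at most $1/2$, and it vanishes on all sets of dimension less than $1/2$.
\item[$iii.)$] Suppose that, for each $\iota>0$, the expression in $(A1)$ has a positive lower bound on $\{\lambda\le1,\ |\xi|\ge\iota\}$, uniformly in $(\omega,t,x)$. Then, for $U\Subset D$,
\[\lim_{\eps\to0}\E\int_U\sup_{t\le T}\big|L^\eps(t,x)-L((0,t],x)\big|\,dx=0 .\]
\end{itemize}
\end{theorem}

\begin{theorem}[Lewy-Stampacchia inequality with local time]\label{thm3}
Let $p\ge2$. Assume $(A1)$--$(A3)$ with $\varpi(\rho)=C_0\rho$ and $\sigma(t,x,0)=\sigma(x)$ independent of $(\omega,t)$. Assume also that
\begin{equation}\label{hom}
|a|\le C_0(|\xi|^{p-1}+\lambda),\qquad a\cdot\xi\ge c_0|\xi|^p-C_0\lambda\qquad\text{for }\lambda\le1 .
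\end{equation}
Let $(u,\eta)$ be a solution and $Z=\{x\in D:\sigma(x)=0\}$. Let $\mathcal L$ be the limit of $(2\eps)^{-1}|\Phi|^2\one_{\{u\le\eps\}}\,dt\,dx$ on $(0,T]\times(D\setminus Z)$ provided by Theorem \ref{thm1}, extended by zero. Then a.s.
\[\mathcal L\ \le\ \eta\ \le\ \mathcal L+\one_{\{u=0\}}f(\cdot,0)^+\,dt\,dx .\]
If moreover $|\sigma(x)|\le C_0\dist(x,\partial D)$, then $\E\,\eta((0,T]\times D)<\infty$.
\end{theorem}

The flux of Remark \ref{rem:model} satisfies \eqref{hom}. For $Z=D$ we recover an inequality of the type proved in \cite{TV,STVZ1}. If $f(\cdot,0)=0$, as in \cite{STVZ2}, then $\eta=\mathcal L$ without any non-degeneracy. The finite total mass contrasts with white noise, for which the mass is infinite \cite{Z}.

\begin{proposition}\label{prop:ex}
For $d=1$ and $p=2$ there are bounded functions $\mathbf b(x,\lambda)$ and $\sigma(x,\lambda)\in[\frac12,\frac32]$, and a solution to (P) with $a=\xi+\mathbf b$, $f=0$ and one Brownian motion, for which Theorem \ref{thm1} $i.)$ fails. Hence $(A3)$ cannot be omitted.
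\end{proposition}

\section{Localization and comparison with a reflected process}\label{s3}
\subsection{The balance below a level}
We first make \eqref{heur} precise. Let $S_\lambda(v)=((\lambda-v)^+)^2/(2\lambda)$.

\begin{lemma}\label{lem:bal}
Assume $(A2)$. Then $\Phi=0$ a.e.\ on $\{u=0\}$. For $\lambda>0$ and every test function $\varphi$,
\begin{equation}\label{bal}
L^\lambda_t(\varphi)=\eta_t(\varphi)+\frac1\lambda\int_0^t\!\!\int_D\one_{\{u\le\lambda\}}F\cdot\nabla u\,\varphi+X^\lambda_t(\varphi),
\end{equation}
where
\[X^\lambda_t(\varphi)=\Big[\int_DS_\lambda(u)\varphi\Big]_0^t-\int_0^t\Big(\int_DS_\lambda'(u)\varphi\,\Phi\Big)dW+\int_0^t\!\!\int_DS_\lambda'(u)(F\cdot\nabla\varphi+f\varphi).\]
Both \eqref{ito} and \eqref{bal} remain true if a bounded vector depending only on $(\omega,t)$ is subtracted from $F$.
\end{lemma}
\begin{proof}
Use \eqref{ito} with $S(0)=\lambda/2$ and $S'(0)=-1$. Let $S''$ run through uniformly bounded continuous functions, supported in $[0,2\lambda]$, that converge pointwise to $\lambda^{-1}\one_{[0,\lambda]}$. Dominated convergence gives \eqref{bal}. We may also take the limit $\lambda^{-1}\one_{(0,\lambda]}$. Since $\nabla u=0$ a.e.\ on $\{u=0\}$, comparing the two identities gives $\Phi\one_{\{u=0\}}=0$. The last claim holds because $\int_D\nabla(S'(u)\varphi)=0$.
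\end{proof}

From here to the end of Section \ref{s6} we assume $(A1)$--$(A4)$. In particular, $\{u=0\}$ is a null set.

\subsection{Freezing the coefficients}\label{ss:loc}
Let $B=B(x_0,R_0)\Subset D$, with $R_0\le1$ and $\delta:=\varpi(2R_0)\le\min\{1,c_0/2\}$. Put
\[\sigma_0(t)=\sigma(t,x_0,0),\qquad q=|\sigma_0|^2\in[c_0^2,C_0^2].\]
Whenever we work in $B$, we subtract $a(t,x_0,0,0)$ from $F$. In $B$ we then have
\begin{equation}\label{loc1}
|F|\le C\en^{1/p'},\qquad |\Phi-\sigma_0|\le\delta+Cu/R_0 ,
\end{equation}
and, where $u\le R_0$,
\begin{equation}\label{loc2}
|\Phi-\sigma_0|\le\delta,\qquad |F\cdot\nabla u-\dis|\le\delta|\nabla u|,\qquad F\cdot\nabla u\ge c\,\en-C,\qquad F\cdot\nabla u\ge-C\delta .
\end{equation}
The last inequality follows from the third for large $|\nabla u|$ and from the second otherwise.

Fix a test function $\varphi\ge0$ with compact support in $B$, and write
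\[\langle X\rangle=\E\int_0^T\!\!\int_BX\varphi,\qquad \cE(\lambda)=\frac1\lambda\langle\en\one_{\{u\le\lambda\}}\rangle,\qquad I(\lambda)=\E\int_0^T\!\!\int_B\en\one_{\{u\le\lambda\}} .\]
The function $I$ is bounded and $I(0+)=0$. By Doob's inequality, $\E\sup_t|X^\lambda_t(\varphi)|\to0$ as $\lambda\to0$. Taking expectations in \eqref{bal}, and using \eqref{loc2} and $|\Phi|\ge c_0/2$ on $\{u\le R_0\}$, we get
\begin{equation}\label{energy}
\cE(\lambda)\le C\,\E L^\lambda_T(\varphi)+C_\varphi(\lambda+I(\lambda)),\qquad\lambda\le R_0 .
\end{equation}

\subsection{An approximate lower barrier}
For $0<R\le R_0$, let $w$ solve the Skorokhod problem on $[0,R]$ (see, e.g., \cite{KLRS})
\[w_t=\int_0^t\sigma_0\,dW-\frac tR+\ell_t-\ell'_t .\]
Here $\ell$ and $\ell'$ are continuous, adapted and non-decreasing, start from $0$, and increase only when $w=0$ and $w=R$, respectively. It\^o's formula for $(R-w)^2$ gives
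\begin{equation}\label{ell}
\E\ell_T\le C/R ,
\end{equation}
so $\ell'_T$ is integrable too. For $b\in\mathcal C^2([0,R])$ and $S$ as in \eqref{ito}, the product rule yields
\begin{equation}\label{prod}
\begin{aligned}
\E\Big[b(w)\int_BS(u)\varphi\Big]_0^T={}&\E\int_0^Tb'(w)\Big(\int_BS(u)\varphi\Big)\Big(d\ell-d\ell'-\frac{dt}R\Big)+S'(0)\,\E\int_0^Tb(w)\,d\eta_t(\varphi)\\
&-\E\int_0^T\!\!\int_Bb(w)S'(u)(F\cdot\nabla\varphi+f\varphi)\\
&+\Big\langle\tfrac q2b''(w)S(u)+b'(w)S'(u)\,\sigma_0\cdot\Phi+b(w)S''(u)\big(\tfrac12|\Phi|^2-F\cdot\nabla u\big)\Big\rangle .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:bar}
For $0<s\le R$,
\[\frac1R\langle\one_{\{w>u+s\}}\rangle+\E\int_0^T\one_{\{w>s\}}\,d\eta_t(\varphi)\le C\delta\frac Rs\,\cE(R)+C\,\E\int_0^T\!\!\int_B\en\one_{\{u\le R\}}(|\nabla\varphi|+\varphi).\]
\end{lemma}
\begin{proof}
Take a smooth probability density $k\le C/s$ with compact support in $(0,s/2)$. Let $H_0''=k$ with $H_0=0$ on $(-\infty,0]$, and let $H=k*H_0$. Then $H=0$ on $(-\infty,0]$, $H'=1$ on $[s,\infty)$, and $0\le H''\le C/s$.

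Apply \eqref{prod} with $b=k(\cdot-y)$ and $S=H_0(y-\cdot)$, and integrate over $y\in[-s,R]$. The left-hand side becomes $\E\int H(w_T-u(T))\varphi\ge0$, because $w_0=0$. The $d\ell$ term vanishes since $H'(-u)=0$, and the $d\ell'$ term is non-positive. Hence
\begin{align*}
\frac1R\langle H'(w-u)\rangle+\E\int_0^TH'(w)\,d\eta_t(\varphi)\le{}&\big\langle H''(w-u)\big(\tfrac12|\Phi-\sigma_0|^2-F\cdot\nabla u\big)\big\rangle\\
&+\E\int_0^T\!\!\int_BH'(w-u)(F\cdot\nabla\varphi+f\varphi).
\end{align*}
Both integrands on the right vanish unless $u\le R$. We conclude by \eqref{loc1} and \eqref{loc2}.
\end{proof}

\section{The main estimate}\label{s4}
Since $p>\frac{2d}{d+1}$, we can fix $\kappa>\max\{1,\frac1{p-1}\}$ such that $W^{1,p}\subset L^{\kappa p}$ on balls. We then fix $\theta\in(0,\frac12]$ and an integer $m\ge4$ with
\begin{equation}\label{expo}
2\theta\le\frac{1-1/\kappa}{p(p+1)},\qquad m\big(\kappa(p-1-2\theta)-1\big)\ge4p\kappa,\qquad 3-m+\frac{m+1}p\le-1 .
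\end{equation}
For $K$ a power of $2$, put $J=K^{m+1}$ and $N=4K^{m(J+1)}$.

\begin{proposition}\label{prop:main}
Let $K\ge C$, and let $B,\varphi$ be as in Section \ref{ss:loc} with $\delta\le(NK)^{-2}$. There are $C_*,r_*>0$, depending on $K,B,\varphi$ and the solution, such that for $r\le r_*$
\[\E L^r_T(\varphi)\le\Big(1+\frac CK\Big)\E\eta_T(\varphi)+CK^{-\theta}\cN(r),\]
where
\[\cN(r)=\sup_{\Lambda\ge r}\ \min\Big\{1,\frac{Nr}\Lambda\Big\}^\theta\Big(\cE(\Lambda)+C_*(r+I(\Lambda))\Big).\]
\end{proposition}

The proof occupies this section. We take $R=Nr$ and write $\cN=\cN(r)$. We take $r$ so small that $R\le R_0$ and $R<\dist(\operatorname{supp}\varphi,\partial B)$. Note that $\cE(\Lambda)\le\cN$ for $r\le\Lambda\le R$.

We shall meet finitely many \emph{remainders} of the form $C'(r+I(\Lambda))$, with $r\le\Lambda\le R$ and $C'$ independent of $r$ and $\Lambda$. We choose $C_*$ so large that each of them is at most $\cN/K$.

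\subsection{The law of $u$ near the zeros of $w$}
Fix a smooth non-increasing $G$ with $G=1$ on $(-\infty,1]$ and $G=0$ on $[2,\infty)$, and put $G_\Lambda=G(\cdot/\Lambda)$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1+\frac1K]$ and to $0$ beyond $1+\frac2K$. For $s>0$ define $b_s$ by
\[b_s''=\frac{\chi(\cdot/s)}{s\int_0^\infty\chi},\qquad b_s=0\text{ on }[2s,\infty).\]
Then $b_s'(0)=-1$, $-1\le b_s'\le0$ and $0\le b_s\le2s$. Define a measure $\pi_s$ on $\Omega\times(0,T)\times B$ and a non-decreasing function $\nu$ by
\[\pi_s[X]=\big\langle\tfrac q2\,b_s''(w)X\big\rangle,\qquad \nu(\Lambda)=\E\int_0^T\Big(\int_BG_\Lambda(u)\varphi\Big)d\ell .\]

\begin{lemma}\label{lem:pers}
If $r\le\Lambda\le R/4$ and $0<s\le\Lambda$, then
\[\nu(\Lambda)\le C\cN,\qquad\big|\pi_s[G_\Lambda(u)]-\nu(\Lambda)\big|\le C\frac s\Lambda\,\cN .\]
\end{lemma}
\begin{proof}
First let $r\le\Lambda\le R/2$ and $s\le\Lambda$. Use \eqref{prod} with $b=b_s$ and $S=G_\Lambda$. The terms with $d\eta$ and $d\ell'$ vanish. The $d\ell$ term is $-\nu(\Lambda)$, and the $b''$ term is $\pi_s[G_\Lambda(u)]$. The terms in which $b$ is not differentiated are bounded by
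\[C\frac s\Lambda\Big(\cE(2\Lambda)+C_\varphi(\Lambda+I(2\Lambda))\Big).\]
The two remaining terms contain $b_s'(w)$. Therefore
\begin{equation}\label{pers}
\big|\pi_s[G_\Lambda(u)]-\nu(\Lambda)\big|\le C\frac s\Lambda\cN+\frac C\Lambda\langle\one_{\{w\le2s,\ u\le2\Lambda\}}\rangle\le C\cN .
\end{equation}
Since $\pi_\Lambda[G_\Lambda(u)]\le C\cE(2\Lambda)$, the choice $s=\Lambda$ gives $\nu(\Lambda)\le C\cN$. Then \eqref{pers} gives $\pi_s[G_\Lambda(u)]\le C\cN$ for all $s\le\Lambda$. If $\Lambda\le R/4$, we apply this bound to $(2s,2\Lambda)$ and find
\[\langle\one_{\{w\le2s,\ u\le2\Lambda\}}\rangle\le Cs\,\pi_{2s}[G_{2\Lambda}(u)]\le Cs\,\cN .\]
Inserting this in \eqref{pers} finishes the proof.
\end{proof}

\subsection{Choice of a gap}
The numbers $\nu(rK^{mi})$, $1\le i\le J+1$, are non-decreasing and bounded by $C\cN$. So there is $\lambda=rK^{mi}$ with $1\le i\le J$ such that
\begin{equation}\label{gap}
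\nu(\lambda^*)-\nu(\lambda)\le C\cN/J,\qquad\text{where }\lambda^*:=K^m\lambda\le R/4 .
\end{equation}
For the rest of this section we put
\[s=\lambda/K,\qquad\rho=K^3\lambda .\]

\begin{lemma}\label{lem:gap}
We have
\[\E L^r_T(\varphi)\le\pi_s\{u\le2\lambda\}+\frac CK\cN,\qquad \pi_s\big[u\one_{\{2\lambda\le u\le\lambda^*\}}\big]\le C\lambda\frac{\log K}K\,\cN .\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:bar}, with $r/K$ in place of $s$, gives
\[\frac1r\langle\one_{\{u\le r,\ w>(1+1/K)r\}}\rangle\le C\delta N^2K\,\cE(R)+NC_\varphi I(R)\le\frac CK\cN .\]
On $\{u\le r,\ w\le(1+\frac1K)r\}$ we have $G_\lambda(u)=1$ and $|\Phi|^2/(2r)\le(1+\frac CK)\frac q2b_r''(w)$. Hence
\[\E L^r_T(\varphi)\le\Big(1+\frac CK\Big)\pi_r[G_\lambda(u)]+\frac CK\cN.\]
By Lemma \ref{lem:pers}, $\pi_r[G_\lambda(u)]$ is at most $C\cN$ and differs from $\pi_s[G_\lambda(u)]$ by at most $C\cN/K$. This proves the first claim.

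For $\Lambda\in\{\lambda,2\lambda,4\lambda,\dots,\lambda^*/4\}$ we have $\one_{\{2\Lambda\le u\le4\Lambda\}}\le G_{4\Lambda}(u)-G_\Lambda(u)$. Lemma \ref{lem:pers} and \eqref{gap} give
\[\pi_s\{2\Lambda\le u\le4\Lambda\}\le C\Big(\frac1J+\frac s\Lambda\Big)\cN .\]
Multiply by $4\Lambda$ and sum. The result is at most $C(\lambda^*/J+s\log K)\cN$, which is the second claim.
\end{proof}

\subsection{Flatness of the contact set}
Write $\bar X=X*j_\rho$, and let $X^\sharp(x)$ be the mean of $X$ over $B(x,\rho)$. Then $\bar X\le CX^\sharp$ for $X\ge0$.

The density of $\pi_s$ depends on $x$ only through the Lipschitz function $\varphi$. So, for $X\ge0$ and any probability density $k$ supported in $\overline{B(0,\rho)}$,
\begin{equation}\label{shift}
\langle X*k\rangle\le\langle X\rangle+C_\varphi\rho\,\E\int_0^T\!\!\int_BX,\qquad \pi_s[X*k]\le\pi_s[X]+C_\varphi\frac\rho s\,\E\int_0^T\!\!\int_BX .
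\end{equation}
Put $Y_\Lambda=(\en\one_{\{u\le\Lambda\}})^\sharp$ and $P_\Lambda=(\one_{\{u>\Lambda\}})^\sharp$. Taking $C_*\ge C_\varphi K^3$, we obtain from \eqref{shift}
\begin{equation}\label{Y}
\langle Y_\Lambda\rangle\le\Lambda\max\{1,\Lambda/R\}^\theta\,\cN\qquad\text{for all }\Lambda\ge\lambda .
\end{equation}
We apply the Sobolev inequality for functions vanishing on half of a ball to $\min\{(2u/\Lambda-1)^+,1\}$. This gives
\begin{equation}\label{sob}
P_{\Lambda/2}\le\tfrac12\quad\Longrightarrow\quad P_\Lambda^{1/\kappa}\le C(\rho/\Lambda)^p\,Y_\Lambda .
\end{equation}

\begin{lemma}\label{lem:flat}
$\pi_s\{u\le2\lambda,\ \bar u>4\lambda\}\le CK^{-\theta}\cN$.
\end{lemma}
\begin{proof}
We have $u\le2\lambda+u_1+u_2$ with $u_1=u\one_{\{2\lambda\le u\le\lambda^*\}}$ and $u_2=u\one_{\{u>\lambda^*\}}$. By Lemma \ref{lem:gap}, \eqref{shift} and Markov's inequality,
\[\pi_s\{\bar u_1>\lambda\}\le C\frac{\log K}K\cN+C_\varphi K^{m+4}I(\lambda^*)\le CK^{-\theta}\cN .\]
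To control $\bar u_2$ we remove two more sets.

Let $g=G_{\lambda^*/4}(u)$. On $E_1=\{u\le2\lambda,\ P_{\lambda^*/2}>\frac12\}$ we have $g-g^\sharp\ge\frac12$. Moreover $|g-g^\sharp|\le C\rho\,|\nabla g|*k$ a.e., where $k$ is the probability density on $B(0,\rho)$ proportional to $|x|^{1-d}$. Now $\pi_s\{u\le\lambda^*\}\le C\cN$ by Lemma \ref{lem:pers}, and $\pi_s[\en\one_{\{u\le\lambda^*\}}]\le C(\lambda^*/s)\cN$. H\"older's inequality and \eqref{shift} therefore give
\[\pi_s(E_1)\le C\frac\rho{\lambda^*}\Big(\frac{\lambda^*}s\Big)^{1/p}\cN+C_\varphi K^4I(\lambda^*)\le\frac CK\cN ,\]
by the last condition in \eqref{expo}.

Let $\Lambda$ range over $2^i\lambda^*$, $i\ge0$. By \eqref{Y}, $\pi_s[Y_\Lambda]\le C(\Lambda/s)^{1+\theta}\cN$. Let $E_2$ be the set where $Y_\Lambda>(\Lambda/s)^{1+2\theta}$ for some such $\Lambda$. Then
\[\pi_s(E_2)\le C\sum_\Lambda(s/\Lambda)^\theta\cN\le CK^{-\theta}\cN .\]

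On $\{u\le2\lambda\}\setminus(E_1\cup E_2)$, \eqref{sob} applies to all these $\Lambda$. By the second condition in \eqref{expo},
\[\bar u_2\le C\sum_\Lambda\Lambda P_\Lambda\le Cs\,K^{4p\kappa}\sum_\Lambda(\Lambda/s)^{1-\kappa(p-1-2\theta)}\le Cs\le\lambda .\]
Thus $\bar u\le4\lambda$ on this set, unless $\bar u_1>\lambda$.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $A=\{\bar u\le3K\lambda\}$. Then
\[\langle\one_A\rangle\le CK\lambda\,\cN,\qquad \rho^{-1}\langle|F|^\sharp\one_A\rangle\le CK^{-\theta}\cN .\]
\end{lemma}
\begin{proof}
On $A$ we have $\one_{\{u\le6K\lambda\}}*j_\rho\ge\frac12$. Hence $\one_A\le CY_{6K\lambda}$, and \eqref{Y} gives the first bound.

For the second bound, the part of $F$ where $u\le K^2\lambda$ contributes at most $C\rho^{-1}\langle Y_{K^2\lambda}\rangle\le C\cN/K$. Let $\Lambda=2^iK^2\lambda$, $i\ge0$. The form of $j$ implies $\one_E*j_\rho\ge c(\one_E^\sharp)^{p+1}$ for every measurable set $E$. Hence, on $A$,
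\[P_\Lambda\le P_{\Lambda/2}\le C(K\lambda/\Lambda)^{1/(p+1)}\le\tfrac12 .\]
By H\"older's inequality, \eqref{sob} and the first condition in \eqref{expo}, we get on $A$
\[\big(|F|\one_{\{\Lambda<u\le2\Lambda\}}\big)^\sharp\le CY_{2\Lambda}^{1/p'}\,P_\Lambda^{1/(\kappa p)}P_\Lambda^{(1-1/\kappa)/p}\le C\frac\rho\Lambda\Big(\frac{K\lambda}\Lambda\Big)^{2\theta}Y_{2\Lambda}.\]
By \eqref{Y}, $\langle Y_{2\Lambda}\rangle\le C\Lambda(\Lambda/(K\lambda))^\theta\cN$. So these levels contribute at most $C\sum_\Lambda(K\lambda/\Lambda)^\theta\cN\le CK^{-\theta}\cN$.
\end{proof}

\subsection{The mass balance on flat regions}
\begin{lemma}\label{lem:mass}
$\pi_s\{\bar u\le4\lambda\}\le(1+\frac CK)\E\eta_T(\varphi)+CK^{-\theta}\cN$.
\end{lemma}
\begin{proof}
Fix $x\in\operatorname{supp}\varphi$ and let $\bar\eta_t=\eta_t(j_\rho(x-\cdot))$. By \eqref{ito} with $S=\operatorname{id}$, the process $h=\bar u(\cdot,x)-w$ is a continuous semimartingale with
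\[dh=\Big(\diver\bar F-\bar f+\frac1R\Big)dt+(\bar\Phi-\sigma_0)\,dW+d\bar\eta-d\ell+d\ell' .\]
We have $|\diver\bar F|\le C|F|^\sharp/\rho$. On $A$ and for small $r$, we have $|\bar f|\le C$ and, by \eqref{loc1}, $|\bar\Phi-\sigma_0|\le2K^{-2}$.

Let $\Gamma=G_{4\lambda}$. Choose $\Psi\in\mathcal C^2(\R)$, constant on $(-\infty,-\lambda]$ and zero on $[8\lambda,\infty)$, such that
\[\Psi'=-\Gamma\text{ on }[0,\infty),\qquad-1\le\Psi'\le0,\qquad|\Psi''|\le C/\lambda .\]
Define
\[V(w,h)=b_s(w)\Gamma(h)+G_{K\lambda}(w)\Psi(h).\]
Along the process, $V$ and its derivatives vanish outside $A$ and when $w=R$. Furthermore
\begin{gather*}
0\le V\le C\lambda,\qquad|V_w|+|V_h|\le C,\qquad|V_{wh}|+|V_{hh}|\le C/\lambda,\\
V_h\ge-1-\frac CK,\qquad V_{ww}\ge b_s''(w)\Gamma(h)-\frac C{K^2\lambda}\one_A .
\end{gather*}
In It\^o's formula for $V(w,h)$, the coefficient of $d\ell$ is $V_w-V_h$ at $w=0$. There $h=\bar u\ge0$, so it equals
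\[-\Gamma(h)-b_s(0)\Gamma'(h)+\Gamma(h)\ge0 .\]
We drop this term, take expectations and integrate against $\varphi(x)\,dx$. This yields
\[\pi_s[\Gamma(h)]\le C_\varphi\lambda+\Big(1+\frac CK\Big)\E\eta_T(\bar\varphi)+C\Big(1+\frac1R+\frac1{K^2\lambda}\Big)\langle\one_A\rangle+\frac C\rho\langle|F|^\sharp\one_A\rangle .\]
Here $K^2\lambda\le R\le1$. The terms $C_\varphi\lambda$ and $\E\eta_T(|\bar\varphi-\varphi|)\le C_\varphi\rho\,\E\eta((0,T]\times B)$ are remainders. Since $\Gamma(h)=1$ when $\bar u\le4\lambda$, the claim follows from Lemma \ref{lem:flux}.
\end{proof}

Proposition \ref{prop:main} follows from Lemmas \ref{lem:gap}, \ref{lem:flat} and \ref{lem:mass}.

\section{Identification of the reflection measure}\label{s5}
In this section we prove Theorem \ref{thm1}.

\subsection{Convergence to the local time}
Let $K,B,\varphi$ be as in Proposition \ref{prop:main}, with $K$ large. Together with \eqref{energy}, the proposition gives
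\[\cE(r)\le\tfrac12\sup_{\Lambda\ge r}\cE(\Lambda)+C'\qquad\text{for }r\le r_*,\]
with $C'$ independent of $r$. The supremum is finite for each $r>0$. Taking the supremum over $r\in[r_1,r_*]$, we find
\[\sup_{\Lambda\ge r_1}\cE(\Lambda)\le\max\Big\{2C',\ \sup_{\Lambda\ge r_*}\cE(\Lambda)\Big\}\]
for all $r_1>0$. So $\cE$ is bounded, and a partition of unity gives the first part of \eqref{bounds}.

Since $\cE$ and $I$ are bounded and $I(0+)=0$, the definition of $\cN$ and \eqref{energy} give
\[\limsup_{r\to0}\cN(r)\le\limsup_{r\to0}\cE(r)\le C\limsup_{r\to0}\E L^r_T(\varphi)<\infty .\]
Proposition \ref{prop:main} now yields $\limsup_r\E L^r_T(\varphi)\le(1+CK^{-\theta})\E\eta_T(\varphi)$. By a partition of unity this holds for all test functions $\varphi\ge0$. Letting $K\to\infty$, we obtain
\begin{equation}\label{upper}
\limsup_{\eps\to0}\E L^\eps_T(\varphi)\le\E\eta_T(\varphi).
\end{equation}

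Define
\[\mathcal R^\eps_t(\varphi)=L^\eps_t(\varphi)-\eta_t(\varphi)-\frac1\eps\int_0^t\!\!\int_D\dis\,\one_{\{u\le\eps\}}\varphi .\]
If $\varphi\ge0$ is supported in a ball as in Section \ref{ss:loc}, then \eqref{bal}, \eqref{loc2}, \eqref{energy} and \eqref{upper} show that
\[\limsup_{\eps\to0}\E\sup_t|\mathcal R^\eps_t(\varphi)|\le\delta\limsup_{\eps\to0}\cE(\eps)\le C\delta\,\E\eta_T(\varphi).\]
As $\mathcal R^\eps$ is linear in $\varphi$, finer and finer partitions of unity give $\E\sup_t|\mathcal R^\eps_t(\varphi)|\to0$ for all test functions $\varphi\ge0$. Since $\dis\ge0$, \eqref{upper} now forces the second part of \eqref{bounds}. Assertion $i.)$ follows for test functions, and extends to $\mathcal C_c(D)$ by the first part of \eqref{bounds}.

\subsection{Singularity}
Let $U\Subset U'\Subset D$. For small $R_0$, cover $U$ by balls $B_i=B(x_i,R_0)\subset U'$ with bounded overlap. Choose test functions $0\le\varphi_i\le1$ supported in $B_i$, with $|\nabla\varphi_i|\le C/R_0$ and $\sum_i\varphi_i=1$ on $U$. Let $w^i$ be the process $w$ attached to $B_i$ and $R$. Summing Lemma \ref{lem:bar} over $i$ and using \eqref{bounds}, we obtain for $s\le R\le R_0$
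\begin{equation}\label{carry}
\sum_i\E\int_0^T\one_{\{w^i>s\}}\,d\eta_t(\varphi_i)\le C_{U'}\Big(\varpi(2R_0)\frac Rs+\frac R{R_0}\Big),
\end{equation}
where $C_{U'}$ may depend on the solution.

Given $\iota\in(0,1)$, choose $R_0$ with $\varpi(2R_0)\le\iota^2$, and put $R=\iota R_0$, $s=\iota R/2$. It\^o's formula for $b_s(w^i)$ and \eqref{ell} give
\[\E|\{t:w^i_t\le s\}|\le Cs(s+1/R)\le C\iota.\]
Hence the random set $E_\iota=\bigcup_i\{w^i\le s\}\times B_i$ satisfies
\[\E|E_\iota|+\E\,\eta\big(((0,T]\times U)\setminus E_\iota\big)\le C_{U'}\,\iota .\]
By the Borel-Cantelli lemma, $\liminf_nE_{2^{-n}}$ is a.s.\ a Lebesgue null set that carries $\eta$ in $(0,T]\times U$. This proves $iii.)$.\qed

\section{Properties of $\eta$ at a fixed point in space}\label{s6}
We prove Theorem \ref{thm2}. It suffices to work in a closed ball $U$ contained in an open ball $U'\Subset D$. Constants may now depend on these balls, on $\alpha$ and on the solution.

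For each $x$, $M(t,x)=\int_0^t\sigma(x)\,dW$ is a Brownian motion with variance parameter in $[c_0^2,C_0^2]$. Write $M_{t,\tau}(x)=M(t,x)-M(t-\tau,x)$, and put
\[\gamma=\frac\alpha4,\qquad\beta=\frac{1+\gamma}{2+\gamma}>\frac12,\qquad\mu=\frac12-\frac\alpha{20}.\]
Then $(2+\gamma)\mu>1$ and $\mu+3\alpha/8\ge\beta$. By Kolmogorov's criterion, the Gaussian field $M$ has a version such that, for an a.s.\ finite random variable $\Xi$ and all $x,y\in U'$,
\begin{equation}\label{hol}
|M_{t,\tau}(x)|\le\Xi\,\tau^\mu,\qquad|M_{t,\tau}(x)-M_{t,\tau}(y)|\le\Xi\,\tau^\mu|x-y|^{3\alpha/4}.
\end{equation}

\subsection{Contact times are almost record times of the noise}
\begin{lemma}\label{lem:rec}
Almost surely, the restriction of $\eta$ to $(0,T]\times U$ is carried by the union of the closed sets
\[\mathcal C_k=\{(t,x)\in[0,T]\times U:\ M_{t,\tau}(x)\le k\tau^\beta\text{ for all }\tau\in[0,t]\},\qquad k\in\mathbb N.\]
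\end{lemma}
\begin{proof}
Use \eqref{carry} with $R=2^{-n}$, $R_0=\sqrt R$ and $s=R^{1+\gamma}$. The right-hand side is at most $CR^\gamma$, which is summable in $n$. So a.s., for $\eta$-a.e.\ $(t,x)$ and all large $n$, there is $i$ with $x\in B_i$ and $w^i_t\le s$.

Let $\tau\le R^{2+\gamma}$. For large $n$, $w^i$ does not visit $R$ during $[t-\tau,t]$. Indeed, after its last visit it could decrease by at most $\Xi\tau^\mu+\tau/R=o(R)$. Hence
\[s\ge w^i_t-w^i_{t-\tau}\ge M_{t,\tau}(x_i)-\tau/R .\]
With \eqref{hol} this gives $M_{t,\tau}(x)\le3s$ for large $n$. Choosing $n$ such that $(R/2)^{2+\gamma}<\tau\le R^{2+\gamma}$, we get $M_{t,\tau}(x)\le C\tau^\beta$ for all small $\tau$. So $(t,x)\in\mathcal C_k$ for some $k$.
\end{proof}

The next estimate is classical, see Novikov \cite{N} and Uchiyama \cite{U}. We recall a proof.

\begin{lemma}\label{lem:bm}
Let $\mathsf B$ be a Brownian motion with variance parameter in $[c_0^2,C_0^2]$. For $z>0$ and $0<t\le T$,
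\[P(t):=\Prob(\mathsf B_\tau\le z+k\tau^\beta\text{ for all }\tau\le t)\le C_k\,z/\sqrt t .\]
\end{lemma}
\begin{proof}
Let $X_\tau=z+k\tau^\beta-\mathsf B_\tau$ and $T_0=\inf\{\tau:X_\tau<0\}$. Both $X_t^+$ and $\one_{\{T_0\ge t\}}$ are non-increasing functionals of $\mathsf B$. Harris' correlation inequality and optional stopping give
\[c\sqrt t\,P(t)\le\E[X_t^+\one_{\{T_0\ge t\}}]=z+k\,\E(t\wedge T_0)^\beta=z+k\beta\int_0^t\tau^{\beta-3/2}\sqrt\tau\,P(\tau)\,d\tau .\]
Since $\beta>\frac12$, Gronwall's lemma applies to $\sqrt t\,P(t)$.
\end{proof}

\subsection{Absolute continuity in space and dimension in time}
Fix $k$, on which constants may now depend, and let $\eta^k=\one_{\{\Xi\le k\}}\one_{\mathcal C_k}\eta$. Let $r^2=T2^{-n}$ be small, $t_i=ir^2$ and $\Delta_i=(t_i,t_{i+1}]$. Fix $x$ within distance $r$ of $U$, and put
\[\zeta_i=\int_{\Delta_i\times D}j_r(x-y)\,\eta(dt,dy),\qquad O_i=\sup_{t\in\Delta_i}|M(t,x)-M(t_i,x)| .\]

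Apply \eqref{bal} on $\Delta_i$ with $\lambda=r$ and $\varphi=j_r(x-\cdot)$. On $\{u\le r\}$, $(A2)$ and Young's inequality give
\[|F||\nabla\varphi|-\frac1rF\cdot\nabla u\,\varphi\le\frac Cr\varphi+Cr^{p-1}|\nabla\varphi|^p\varphi^{1-p}\le Cr^{-d-1}\one_{B(x,r)} .\]
So $\zeta_i$ is bounded by $Cr$ plus a martingale increment with quadratic variation at most $Cr^2$. Thus
\begin{equation}\label{four}
\E[\zeta_i^4\mid\cF_{t_i}]\le Cr^4 .
\end{equation}

Suppose that $\eta^k$ charges $\Delta_i\times B(x,r)$. Then $\Xi\le k$, and this cylinder contains a point of $\mathcal C_k$. By \eqref{hol}, for $\tau\le t_i$,
\[M_{t_i,\tau}(x)\le O_i+k(\tau+r^2)^\beta+k(\tau+r^2)^\mu r^{3\alpha/4}\le O_i+k'r+k'\tau^\beta ,\]
where $k'$ does not depend on $r$. For $l\le i$ define
\[y_{l,i}=\sup_{0\le\tau\le t_i-t_l}\big(M_{t_i,\tau}(x)-k'\tau^\beta\big),\qquad A_i=\{y_{0,i}\le O_i+k'r\},\qquad Z_i=\zeta_i\one_{A_i}.\]
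We have shown that $\int_{\Delta_i\times D}j_r(x-y)\,d\eta^k\le Z_i$.

The variable $Z_i$ is $\cF_{t_{i+1}}$-measurable, and $O_i/r$ is independent of $\cF_{t_i}$ with Gaussian tails. By \eqref{four} and the Cauchy-Schwarz inequality,
\[\E\big[\one_{A_i}+Z_i/r+(Z_i/r)^2\mid\cF_{t_i}\big]\le C(1+y_{0,i}/r)^{-2}\le C(1+y_{l,i}/r)^{-2}.\]
Now $y_{l,i}$ is independent of $\cF_{t_l}$. Lemma \ref{lem:bm}, applied to the time-reversed motion, gives
\begin{equation}\label{cond}
\E\big[\one_{A_i}+Z_i/r+(Z_i/r)^2\mid\cF_{t_l}\big]\le C(1+i-l)^{-1/2}.
\end{equation}
Consequently $\E[Z_lZ_i]\le Cr^2(1+l)^{-1/2}(1+i-l)^{-1/2}$ for $l\le i$.

Let $\mathcal D_h$ be the partition of $(0,T]$ into intervals of length $h\in\{T,T/2,T/4,\dots\}$. For $r^2\le h$, we sum over the pairs $\Delta_l,\Delta_i$ contained in the same interval and integrate in $x$. This gives
\[\E\sum_{\Delta\in\mathcal D_h}\|\eta^k(\Delta\times\cdot)*j_r\|_{L^2}^2\le C\sqrt h .\]
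Let $r\to0$, using Fatou's lemma and weak compactness in $L^2$. The case $h=T$ shows that the spatial marginal of $\eta^k$ a.s.\ has a density in $L^2$. By Lemma \ref{lem:rec}, the spatial marginal of $\eta$ is absolutely continuous, and $i.)$ follows by disintegration.

Write $\eta^k=L^k(dt,x)\,dx$. The same limit gives
\[\E\int_U\sum_{\Delta\in\mathcal D_h}L^k(\Delta,x)^2\,dx\le C\sqrt h.\]
Let $\Delta_h(t)\in\mathcal D_h$ contain $t$, and let $0<\vartheta<\frac12$. For a.e.\ $(\omega,x)$ it follows that
\[\sum_hh^{-\vartheta}L^k(\Delta_h(t),x)<\infty\qquad\text{for $L^k(\cdot,x)$-a.e.\ }t.\]
By the mass distribution principle, $L^k(\cdot,x)$ vanishes on sets of dimension less than $\vartheta$. Letting $k\to\infty$ and $\vartheta\uparrow\frac12$ gives the lower bound in $ii.)$. In particular, $L(\cdot,x)$ has no atoms.

If the section $\{t:(t,x)\in\mathcal C_k\}$ meets $\Delta_i$, then $A_i$ occurs. By \eqref{cond}, the expected number of such intervals, which have length $r^2$, is at most $C/r$. So the section a.s.\ has dimension at most $\frac12$. This completes the proof of $ii.)$.

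\subsection{Convergence at a fixed point}
Under the hypothesis of $iii.)$ and $(A2)$, for each $\iota>0$ we have $|\nabla u|\le\iota+C_\iota\dis$ on $\{u\le1\}$. So \eqref{bounds} gives
\begin{equation}\label{fit}
\lim_{\eps\to0}\frac1\eps\,\E\int_0^T\!\!\int_{U'}|\nabla u|\one_{\{u\le\eps\}}=0 .
\end{equation}
Fix $t$. Write $L^\eps=L^\eps(t,\cdot)$ and $L=L((0,t],\cdot)$, and let $\|\cdot\|$ be the norm of $L^1(\Omega\times U)$.

Let $K\ge1$ and $\rho=K\eps$. For $x\in U$, use \eqref{bal} with $\lambda=\eps$ and $\varphi=j_\rho(x-\cdot)$, subtracting $a(\cdot,x,0,0)$ from $F$. Integrate the absolute value in $x$. By \eqref{bounds} and $(A3)$, the term containing $\nabla\varphi$ contributes at most $C\eps/\rho$, and the other terms of $X^\eps_t$ and the term containing $F\cdot\nabla u$ tend to zero. Since $\|L*j_\rho-L\|\to0$,
\[\limsup_{\eps\to0}\|L^\eps*j_\rho-L\|\le C/K .\]

It remains to remove the mollifier. For $\iota\in(0,1)$ choose $g$ with $\one_{[0,\eps]}\le g\le\one_{[0,(1+\iota)\eps]}$ and $|g'|\le1/(\iota\eps)$. Put
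\[\tilde L^\eps(x)=\frac{|\sigma(x)|^2}{2\eps}\int_0^tg(u(\tau,x))\,d\tau.\]
By Theorem \ref{thm1} $i.)$ at the levels $\eps$ and $(1+\iota)\eps$, and by $(A3)$, the $L^1$ norm of $\tilde L^\eps-L^\eps$ over $\Omega$ times a neighborhood of $U$ is at most $C\iota+o(1)$. Also, by \eqref{bounds} and \eqref{fit},
\[\|\tilde L^\eps-\tilde L^\eps*j_\rho\|\le C\rho^\alpha+\frac{C\rho}{\iota\eps^2}\,\E\int_0^T\!\!\int_{U'}|\nabla u|\one_{\{u\le2\eps\}}\longrightarrow0 .\]
Thus $\limsup_\eps\|L^\eps-L\|\le C(\iota+1/K)$ for all $\iota$ and $K$, so $\|L^\eps-L\|\to0$.

Both $L^\eps(t,x)$ and $L((0,t],x)$ are non-decreasing in $t$, and the latter is continuous. Convergence on finite grids of times therefore implies the uniform convergence in $iii.)$.\qed

\section{The cases of degenerate and of discontinuous data}\label{s7}
\subsection{Proof of Theorem \ref{thm3}}
Assumption $(A4)$ holds locally in $D\setminus Z$, so $\eta=\mathcal L$ there by Theorem \ref{thm1}. We have to bound $\eta$ on $(0,T]\times Z$.

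Let $\rho\le1$ and $\lambda=\rho^2$. Let $\varphi=\zeta^p$, where $0\le\zeta\le1$ is a test function with $|\nabla\zeta|\le C/\rho$ and $|\sigma(x)|\le C\rho$ on $\operatorname{supp}\zeta$. Both $\Phi$ and $F$ vanish a.e.\ on $\{u=0\}$. On $\{0<u\le\lambda\}\cap\operatorname{supp}\zeta$ we have $|\Phi|^2\le C\lambda$. There, \eqref{hom}, Young's inequality and $p\ge2$ also give
\[|F||\nabla\varphi|-\frac1\lambda F\cdot\nabla u\,\varphi\le C\big(\lambda^{p-1}\rho^{-p}+\lambda\rho^{-1}+1\big)\le C .\]
So \eqref{bal} yields, for $t_1<t_2$,
\begin{equation}\label{deg}
\eta_{t_2}(\varphi)-\eta_{t_1}(\varphi)\le\lambda\int_D\varphi+C\int_{t_1}^{t_2}\!\!\int_{\operatorname{supp}\zeta}\one_{\{0<u\le\lambda\}}+\int_{t_1}^{t_2}\!\!\int_D\Big(1-\frac u\lambda\Big)^+f\varphi+\mathcal M ,
\end{equation}
where $\E\mathcal M=0$ and $\E\mathcal M^2\le C\lambda$.

Take $\zeta=\psi\,(1-\dist(\cdot,Z)/\rho)^+$ with a test function $0\le\psi\le1$, and let $\rho\to0$. We obtain a.s.
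\[\int_{(t_1,t_2]\times Z}\psi^p\,d\eta\le\int_{t_1}^{t_2}\!\!\int_Z\one_{\{u=0\}}f(\cdot,0)\,\psi^p .\]
Countably many choices of $t_1,t_2,\psi$ give the asserted inequality between measures.

For the last claim, take $\zeta=1$ on $D_\rho=\{\rho\le\dist(\cdot,\partial D)\le2\rho\}$, with support in $\{\rho/2\le\dist(\cdot,\partial D)\le4\rho\}$. Then \eqref{deg} gives $\E\eta((0,T]\times D_\rho)\le C|\operatorname{supp}\zeta|$. The sum over $\rho=2^{-n}$ is at most $C|D|$, and the rest of $D$ is relatively compact.\qed

\subsection{Proof of Proposition \ref{prop:ex}}
Let $D=(0,1)$, and let $w=\beta^1+\ell$ be a Brownian motion reflected at $0$ with $w_0=0$. Fix a non-zero $\chi\in\mathcal C_c^\infty((1,2))$ with $|\chi'|\le\frac12$. For $v\ge0$ set
\[\Theta(v,x)=v+\sum_{n\ge1}2^{-n}\chi(2^nv)\sin(2^nx),\qquad\Pi(v,x)=-\frac12\sum_{n\ge1}\chi''(2^nv)\cos(2^nx).\]
At most one term of each sum is non-zero. For $v>0$ we have $\Theta_v\in[\frac12,\frac32]$ and $\frac12\Theta_{vv}=\Pi_x$, and $\Theta_x$ and $\Pi$ are bounded. The map $\Theta(\cdot,x)$ is an increasing bijection of $[0,\infty)$ that fixes every $2^{-n}$. Define
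\[\sigma(x,\Theta(v,x))=\Theta_v(v,x),\qquad\mathbf b(x,\Theta(v,x))=\Pi(v,x)-\Theta_x(v,x)\qquad(v>0),\]
with $\sigma(x,0)=1$ and $\mathbf b(x,0)=0$. Then $(A1)$, $(A2)$ and $(A4)$ hold.

Let $u(t,x)=\Theta(w_t,x)$ and $\eta=d\ell\,dx$, so that $F=\Pi(w,\cdot)$. If the sums are truncated at $n\le n_0$, then \eqref{ito} follows from the classical It\^o formula and an integration by parts. The truncated versions of $\partial_xu$, $F$ and $\Phi$ are uniformly bounded and converge pointwise, and those of $u$ converge uniformly. So $(u,\eta)$ is a solution.

For $\eps=2^{-l}$ we have $\{u\le\eps\}=\{w\le\eps\}$. By the Riemann-Lebesgue lemma, as $v\to0$,
\[\int_D\Theta_v(v,x)^2\varphi(x)\,dx=\Big(1+\frac12\sum_n\chi'(2^nv)^2\Big)\int_D\varphi+o(1).\]
The mean occupation density of $w$ up to time $T$ is continuous at $0$, with value $2\E\ell_T>0$. Moreover $\eps^{-1}\int_0^\eps\sum_n\chi'(2^nv)^2\,dv=\int_1^2|\chi'|^2$. Hence
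\[\lim_{l\to\infty}\E L^{2^{-l}}_T(\varphi)=\Big(1+\frac12\int_1^2|\chi'|^2\Big)\,\E\eta_T(\varphi),\]
and Theorem \ref{thm1} $i.)$ fails whenever $\int_D\varphi\neq0$.\qed

\section{Appendix: It\^o's formula for the limit of the penalization}
We prove Proposition \ref{prop:pen}. In \cite{STVZ2} the noise is additive, and $a\cdot\xi$ is bounded below by an integrable function of $x$. The approximation $u_n$ is the variational solution of the equation in which $d\eta$ is replaced by $\mathcal P_n\,dt$, where $\mathcal P_n\ge0$ vanishes on $\{u_n\ge0\}$. We use the following facts from \cite[Sections 3--6]{STVZ2}, valid along a subsequence.
\begin{itemize}
\item The limit $u$ satisfies Definition \ref{def} $i.)$, and $u_n(t)\to u(t)$ in $L^2(\Omega\times D)$ for every $t$.
\item On $\Omega\times(0,T)\times D$ we have $u_n\to u$ in $L^2$ and a.e., $\nabla u_n\to\nabla u$ a.e., and $a(\cdot,u_n,\nabla u_n)\to F$ in $L^1$.
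\item The measure $\eta$ equals $\partial_t(u-\int_0^\cdot\Phi\,dW)-\diver F+f$ as a distribution on $(0,T)\times D$.
\end{itemize}
Let $\varphi\ge0$ be a test function, and define $\eta_t(\varphi)$ by \eqref{ito} with $S=\operatorname{id}$. This process is adapted, integrable and right-continuous. It is the limit of $\int_0^t\int_D\mathcal P_n\varphi$, and it equals $\int_{(0,t]\times D}\varphi\,d\eta$ for $t<T$. Every admissible $S$ is a difference of two convex admissible functions, so we may assume that $S$ is convex.

\emph{The inequality $\le$.} Extend $S$ to a convex $\mathcal C^2$ function on $\R$ whose second derivative has compact support. By convexity, $S'(u_n)\mathcal P_n\le S'(0)\mathcal P_n$. Insert this in It\^o's formula for $\int_DS(u_n)\varphi$ between $t_1$ and $t_2$. Fatou's lemma applies to the term $S''(u_n)a(\cdot,u_n,\nabla u_n)\cdot\nabla u_n\,\varphi$, and all other terms converge in probability. We obtain \eqref{ito} on $[t_1,t_2]$ with $\le$ in place of $=$. By right-continuity, this holds a.s.\ for all $t_1<t_2$.

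\emph{Continuity of $\eta$.} Apply this inequality to a convex $S$ with $S'(0)=-1$ and $0\le S\le\eps$. It shows that the jumps of $\eta_t(\varphi)$ are at most $\eps\int_D\varphi$. As $\eps$ is arbitrary, Definition \ref{def} $ii.)$ holds, with no mass at $t=T$.

\emph{The inequality $\ge$.} For $x\in\operatorname{supp}\varphi$ and small $\rho$, the process $\bar u=u*j_\rho(x)$ is now a continuous non-negative semimartingale. In It\^o's formula for $S(\bar u)$, convexity gives $S'(\bar u)\,d\bar\eta\ge S'(0)\,d\bar\eta$. Multiply by $\varphi$, integrate by parts in $x$ and let $\rho\to0$. Locally, $\nabla\bar u\to\nabla u$ in $L^p$, $\bar F\to F$ in $L^{p'}$ and $\bar\Phi\to\Phi$ in $L^2$. Also $\bar\varphi\to\varphi$ uniformly. So all terms converge, and we obtain \eqref{ito} with $\ge$.\qed

\end{document}
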